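\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rs}{\,\|\,}
\newcommand{\supp}{\operatorname{s}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\quad}
\title{\huge Relative entropy without a continuity axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

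\begin{document}
\maketitle
\begin{abstract}
We study monotone, additive and superadditive divergences on normal
states of arbitrary von Neumann algebras, assuming no continuity. If such
a divergence is finite at one pair of distinct states, it equals a
multiple $\lambda S$ of Araki relative entropy whenever each of the two
states is bounded by a multiple of the other, and it is at least
$\lambda S$ elsewhere. This class of pairs cannot be enlarged. It follows
that semicontinuity in the second argument can be deleted from Longo's
characterization. We compute the least and the greatest solution of the
three axioms. Finally we find all monotone divergences that obey the chain
rule for conditional expectations and give one bit a positive finite
value. They are the sums of $\lambda S$ and a singular trace of the
function $t\mapsto(\varphi-e^t\psi)_+(1)$.
\end{abstract}

\section*{Introduction}
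Araki's relative entropy $S$ \cite{Araki} decreases under normal unital
completely positive maps. It is additive on tensor products, and
superadditive when the second state is a product. Longo \cite{Longo}
recently proved that these three properties, together with norm lower
semicontinuity in each argument, determine $S$ up to a factor on all von
Neumann algebras. He also showed that the chain rule for conditional
expectations can take the place of the two tensor properties.
Semicontinuity is the only analytic hypothesis in these theorems. We ask
what the other hypotheses imply without it.

For matrices, characterizations with a continuity assumption are due to
Matsumoto \cite{Matsumoto} and Wilming--Gallego--Eisert \cite{WGE}.
Gour's recent one \cite{Gour} uses a catalytic monotonicity principle and
continuity on classical pairs. The approach through conditional
expectations goes back to Petz \cite{Petz}. In the classical case,
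Mu--Pomatto--Strack--Tamuz \cite{MPST} describe the monotone additive
divergences on bounded likelihood ratios, and Gour--Tomamichel \cite{GT}
show that continuity at faithful finite distributions is automatic. For
faithful matrix states, Theorem~\ref{thm:main}(i) below is therefore close
to what \cite{GT} and \cite{WGE} give together. Such automatic continuity
comes from order inequalities. In infinite dimensions it does not control
the norm approximations used in \cite{WGE,Longo}.

We prove three results. Theorem~\ref{thm:main} identifies $D$ with
$\lambda S$ on an optimal class of pairs, with no continuity assumption
and with weakened tensor axioms. It also shows that $\lambda S$ is the
lower semicontinuous envelope of $D$, and so contains Longo's theorem.
Theorem~\ref{thm:extreme} gives the exact bounds that the tensor axioms
impose at every other pair. On finite sets the bounds coincide and give a
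relative version of the Shannon--Hartley theorem of Acz\'el--Forte--Ng
\cite{AFN}. On $2\times2$ matrices they already differ.
Theorem~\ref{thm:chain} is a complete classification under the chain rule.
The solutions are parametrized by a scale and a singular trace, in the
sense of Dixmier \cite{Dixmier} and of \cite{AGPS}. Thus, under the chain
rule, the only role of semicontinuity is to exclude non-normal traces.

The first two results rest on a conversion theorem in which every marginal
of the output is prescribed exactly. Conversions that constrain only
marginals are familiar from correlated catalysis in finite dimensions
\cite{RW,SS,Wilming,APS}. To make the marginals exact in a general algebra
we apply Quenouille's jackknife \cite{Quenouille} to spectral cutoffs of
the relative modular operator.

We do not list all solutions of the tensor axioms between the two extreme
ones. Theorems~\ref{thm:extreme} and~\ref{thm:chain} assume that one bit
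has a finite value, which Theorem~\ref{thm:main} does not.

\section{Setting, axioms, and the main theorem}

\subsection{Pairs of states}
A \emph{pair} is an ordered pair of normal states on one von Neumann
algebra. We write $\supp(\varphi)$ for the support of $\varphi$ and
$\varphi^n$ for $\varphi^{\otimes n}$. A pair $(\varphi,\psi)$ is
\emph{dominated} if $\varphi\leq C\psi$ for some finite $C$, and
\emph{comparable} if $C^{-1}\psi\leq\varphi\leq C\psi$ for some finite $C$.

We write $(\alpha,\beta)\succ(\varphi,\psi)$ if a normal unital completely
positive (UCP) map $\Phi$ satisfies $\alpha\circ\Phi=\varphi$ and
$\beta\circ\Phi=\psi$. Two pairs are \emph{equivalent} if this holds in
both directions. If $\supp(\varphi)\leq\supp(\psi)$, the pair is
equivalent to its restriction to the corner of $\supp(\psi)$
\cite[Section~4.4]{Longo}, where $\psi$ is faithful. We put
$\delta=(1,0)$, $u=(\frac12,\frac12)$ and $0\cdot\infty=0$.

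\subsection{The axioms}
A \emph{divergence} assigns a value $D(\varphi\rs\psi)\in[0,\infty]$ to
every pair on every von Neumann algebra. The conditions of \cite{Longo},
apart from semicontinuity, are the following.
\begin{enumerate}
\item[(A1)] \textbf{Monotonicity.} If $(\alpha,\beta)\succ(\varphi,\psi)$,
then $D(\alpha\rs\beta)\geq D(\varphi\rs\psi)$.
\item[(A2)] \textbf{Additivity.}
$D(\varphi_1\otimes\varphi_2\rs\psi_1\otimes\psi_2)
=D(\varphi_1\rs\psi_1)+D(\varphi_2\rs\psi_2)$.
\item[(A3)] \textbf{Superadditivity.} If $\omega$ has marginals
$\omega_1,\omega_2$, then
\[
 D(\omega\rs\psi_1\otimes\psi_2)\geq
 D(\omega_1\rs\psi_1)+D(\omega_2\rs\psi_2).
\]
\item[(CE)] \textbf{Chain rule.} If $E:M\to N$ is a normal conditional
expectation and $\psi\circ E=\psi$, then for every normal state $\omega$,
\[
 D(\omega\rs\psi)=D(\omega|_N\rs\psi|_N)+D(\omega\rs\omega\circ E).
\]
\end{enumerate}
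Conditions (A1) and (CE) imply (A2) and (A3), with no use of continuity
\cite[proof of Theorem~5.1]{Longo}. The main theorem needs only the
following consequence of (A2) and (A3).
\begin{enumerate}
\item[(W)] For every $n$ and every permutation-invariant normal state
$\omega$ on $M^{\otimes n}$ with one-factor marginals $\varphi$,
\[
 D(\varphi^n\rs\psi^n)\leq nD(\varphi\rs\psi)\leq D(\omega\rs\psi^n).
\]
\end{enumerate}

\subsection{Araki's entropy}
We use the standard properties of $S$ \cite{Araki,OP}. It satisfies all
the conditions above. It is convex, norm lower semicontinuous, and
strictly positive on distinct states. It is infinite unless
$\supp(\varphi)\leq\supp(\psi)$, and is at most $\log C$ if
$\varphi\leq C\psi$. It extends to positive second arguments by
$S(\varphi\rs c\psi)=S(\varphi\rs\psi)-\log c$, and is then decreasing in
that argument.

For real $t$ put
\[
 H_{\varphi,\psi}(t)=(\varphi-e^t\psi)_+(1)
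 =\sup_{0\leq Q\leq1}\bigl(\varphi(Q)-e^t\psi(Q)\bigr).
\]
This function is nonincreasing in $t$ and decreases under $\succ$. The
supremum is attained at a projection $Q$, which we call \emph{optimal at
$t$}. It satisfies $\varphi(Q)\geq H_{\varphi,\psi}(t)$ and
$\psi(Q)\leq e^{-t}$. Frenkel's formula \cite{Frenkel}, proved for all von
Neumann algebras by Correa da Silva--Fr\"ob--Lechner--Sangaletti
\cite{CFLS}, states that
\begin{equation}\label{eq:frenkel}
 S(\varphi\rs\psi)=\int_0^\infty H_{\varphi,\psi}(t)\,dt
 +\int_0^\infty e^{-t}H_{\psi,\varphi}(t)\,dt .
\end{equation}
The second integral lies in $[0,1]$.

\begin{theorem}[Characterization without continuity]\label{thm:main}
Let $D$ satisfy \textup{(A1)} and \textup{(W)}, and be finite at some pair
of distinct states. There is a unique $\lambda\in[0,\infty)$ with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
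\item $D=\lambda S$ on all comparable pairs.
\item $D\geq\lambda S$ on all pairs.
\item If $\lambda>0$, then for each $\psi$ the largest norm lower
semicontinuous function below $D(\,\cdot\rs\psi)$ is
$\lambda S(\,\cdot\rs\psi)$.
\item If $D$ takes a value in $(0,\infty)$ and is norm lower
semicontinuous in its first argument, then $\lambda>0$ and $D=\lambda S$
on all pairs.
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]
A value in $(0,\infty)$ can occur only at distinct states, by Step~1 of
Section~\ref{sec:proof}. Hence (iv) contains \cite[Theorem~1.1]{Longo}.
The divergence equal to $S$ on comparable pairs and to $+\infty$ elsewhere
satisfies (A1)--(A3), so (i) cannot be extended to any other pair of
finite entropy. In (iv) the first argument cannot be replaced by the
second, as the solution $S(\varphi\rs\psi)-\log\psi(\supp(\varphi))$ of
Section~\ref{sec:extreme} shows.
\end{remark}

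\subsection{Outline of the proofs}
Section~\ref{sec:cutoffs} collects estimates for spectral cutoffs, and
Section~\ref{sec:conversion} uses them to prove the conversion theorem.
Neither section involves $D$. Theorem~\ref{thm:main} follows in
Section~\ref{sec:proof}. Sections~\ref{sec:extreme} and~\ref{sec:chain}
treat the extreme solutions and the chain rule, and are independent of
each other. Section~\ref{sec:cstar} concerns C*-algebras.

\section{Spectral cutoffs}\label{sec:cutoffs}

We work in the Haagerup standard form $L^2(M)$; see \cite{Hiai} for the
facts recalled here. A normal positive functional $\chi$ has a density
$h_\chi\in L^1(M)$. A vector $\eta$ defines the functional
$\omega_\eta=\langle\eta,\cdot\,\eta\rangle$, with density $\eta\eta^*$.
One has $\omega_\eta\leq C\chi$ if and only if $\eta=h_\chi^{1/2}b$ for
some $b\in M$ with $\|b\|^2\leq C$. The Powers--St\o rmer inequality is
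$\|h_\chi^{1/2}-h_{\chi'}^{1/2}\|^2\leq\|\chi-\chi'\|$.

Let $\psi$ be faithful, with modular group $\sigma$, and put
$\xi=h_\varphi^{1/2}$. Let $\Delta=\Delta_{\psi,\varphi}$ act on
$L^2(M)\supp(\varphi)$, and let $u_t=h_\psi^{it}h_\varphi^{-it}\in M$.
Then, for $x\in M$,
\begin{equation}\label{eq:modular}
\begin{gathered}
 \Delta^{it}\xi=u_t\xi,\qquad
 \omega_{\Delta^{it}\xi}=\varphi\circ\sigma_{-t},\\
 \Delta^{1/2}x\xi=h_\psi^{1/2}x\supp(\varphi),\qquad
 \Delta^{it}\Delta^{1/2}\xi=h_\psi^{1/2}u_t .
\end{gathered}
\end{equation}
Put $L=-\log\Delta$, and let $\nu$ be its distribution in $\xi$. The mean
of $\nu$ is $S(\varphi\rs\psi)$. Since $\int e^{-x}d\nu\leq1$, we have
$\int|x|\,d\nu\leq S(\varphi\rs\psi)+2$. The corresponding operator $L_n$
of the pair $(\varphi^n,\psi^n)$ has distribution $\nu^{*n}$.

For $f\in C_c^\infty(\R)$ write $f(x)=\int\hat f(t)e^{-itx}dt$, so that
$f(L)=\int\hat f(t)\Delta^{it}dt$. Cauchy--Schwarz and Plancherel give
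$\int|\hat f|\leq\|f\|_{H^1}:=\|f\|_2+\|f'\|_2$.

\begin{lemma}[Cutoff vectors]\label{lem:cutoff}
Let $f\in C_c^\infty(\R)$ and $\eta=f(L)\xi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\eta=h_\psi^{1/2}b$ for some $b\in M$ with
$\|b\|\leq\|f(x)e^{x/2}\|_{H^1}$.
\item If $f$ is supported in $[k,\infty)$ and $\eta\ne0$, then the state
$\rho=\omega_\eta/\|\eta\|^2$ satisfies
$H_{\rho,\psi}(t)\geq1-e^{(t-k)/2}$ for all real $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) With $f_1(x)=f(x)e^{x/2}$, equation \eqref{eq:modular} gives
$\eta=f_1(L)\Delta^{1/2}\xi=h_\psi^{1/2}\int\hat f_1(t)u_t\,dt$.

(b) Since $\eta\in M\xi$, we have
$h_\psi^{1/2}\eta=(\Delta^{1/2}\eta)\,\xi$. By H\"older's inequality,
$\|h_\psi^{1/2}\eta\|_1\leq e^{-k/2}\|\eta\|$. The polar decomposition
gives $\|\eta\|h_\rho^{1/2}=\eta v^*$ with a partial isometry $v\in M$.
Hence $\langle h_\rho^{1/2},h_\psi^{1/2}\rangle\leq e^{-k/2}$.
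Powers--St\o rmer for $\rho$ and $e^t\psi$ now reads
\[
 1+e^t-2e^{t/2}\langle h_\rho^{1/2},h_\psi^{1/2}\rangle
 \leq\|\rho-e^t\psi\|=2H_{\rho,\psi}(t)-1+e^t .\qedhere
\]
\end{proof}

The next lemma is the known direct part of Stein's lemma; see \cite{PW}
for stronger results. We include the short proof to cover all pairs.

\begin{lemma}[Separating projections]\label{lem:stein}
For any pair and any $R<S(\varphi\rs\psi)$ there are projections
$Q_n\in M^{\otimes n}$ with $\varphi^n(Q_n)\to1$ and
$\psi^n(Q_n)\leq e^{-nR}$.
\end{lemma}
\begin{proof}
If $\supp(\varphi)\not\leq\supp(\psi)$, take
$Q_n=1-\supp(\psi)^{\otimes n}$. Otherwise assume $\psi$ faithful, and fix
$R<R'<S(\varphi\rs\psi)$. By the law of large numbers there are
$f_n\in C_c^\infty(\R)$, supported in $[nR',\infty)$, with
$\|f_n(L_n)\xi^{\otimes n}-\xi^{\otimes n}\|\to0$. The states $\rho_n$ of
Lemma~\ref{lem:cutoff}(b) satisfy $\|\rho_n-\varphi^n\|\to0$ and
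$H_{\rho_n,\psi^n}(nR)\to1$. Take $Q_n$ optimal at $nR$ for
$(\rho_n,\psi^n)$.
\end{proof}

\begin{lemma}[Comparable approximants]\label{lem:approx}
If $\supp(\varphi)\leq\supp(\psi)$, there are states $\varphi_k$
comparable with $\psi$ such that $\|\varphi_k-\varphi\|\to0$ and
$\limsup_kS(\varphi_k\rs\psi)\leq S(\varphi\rs\psi)$.
\end{lemma}
\begin{proof}
Assume $\psi$ faithful. Choose $f\in C_c^\infty(\R)$ with $\hat f\geq0$
and $f(0)=1$. Then $\eta_k=f(L/k)\xi$ tends to $\xi$. Write
$\omega_{\eta_k}=a_k\rho_k$ with $\rho_k$ a state, so that $a_k\to1$. By
Lemma~\ref{lem:cutoff}(a), the pair $(\rho_k,\psi)$ is dominated. By
convexity of the squared norm,
\[
 a_k\rho_k\leq\chi_k:=\int\hat f(t)\,\varphi\circ\sigma_{-t/k}\,dt .
\]
Thus $\chi_k=a_k\rho_k+(1-a_k)\rho_k'$ for a state $\rho_k'$. Also
$(\varphi,\psi)\succ(\chi_k,\psi)$. The chain rule for $S$ on $M\oplus M$
gives
\begin{align*}
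 a_kS(\rho_k\rs\psi)
 &\leq S(\chi_k\rs\psi)+a_kS(\rho_k\rs\chi_k)+(1-a_k)S(\rho_k'\rs\chi_k)\\
 &\leq S(\varphi\rs\psi)-a_k\log a_k-(1-a_k)\log(1-a_k).
\end{align*}
Take $\varphi_k=(1-1/k)\rho_k+\psi/k$ and use convexity of $S$.
\end{proof}

\section{Conversion with exact marginals}\label{sec:conversion}

The equipartition theorem \cite{FGR}, as used in \cite{Longo}, provides
states below $e^{nS+o(n)}\psi^n$ whose marginals approach $\varphi$ in
norm. Semicontinuity is then needed to remove the error. We control the
marginals in the order instead, so that the error can be repaired exactly.

\begin{proposition}[Marginals bounded in order]\label{prop:jack}
Let $(\varphi,\psi)$ be comparable and $s=S(\varphi\rs\psi)$. There are
permutation-invariant normal states $\Omega_n$ on $M^{\otimes n}$, with
one-factor marginals $\varphi_n$, such that
\[
 \Omega_n\leq e^{ns+o(n)}\psi^n,\qquad \varphi_n\leq(1+o(1))\varphi .
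\]
\end{proposition}
\begin{proof}
\step{Step 1: one tensor factor.}
Assume both states faithful, with $C^{-1}\psi\leq\varphi\leq C\psi$. Write
$\xi=h_\psi^{1/2}c$ with $\|c\|^2\leq C$. Then $\xi=\Delta^{1/2}c\xi$, so
$\int e^xd\nu\leq C$. Hence $\nu$ has a finite variance $V$. The unit
vectors $\zeta_t=e^{-it(L-s)}\xi$ satisfy
\begin{equation}\label{eq:zeta}
 \|\xi-\zeta_t\|^2\leq Vt^2,\qquad
 |\langle\xi-\zeta_t,\zeta_t\rangle|\leq Vt^2/2,\qquad
 \|y\zeta_t\|\leq C\|y\xi\|\quad(y\in M).
\end{equation}
The second bound holds because $L-s$ has mean zero. The third holds
because $\varphi\circ\sigma_{-t}\leq C\psi\leq C^2\varphi$.

\step{Step 2: the jackknife vector.}
Fix $f\in C_c^\infty(-1,1)$ with $f(0)=1$, and put $w=n^{3/4}$. For
$m=n-1$ and $m=n$ let
\[
 \eta_m=f\Bigl(\frac{L_m-ms}{w}\Bigr)\xi^{\otimes m}
 =\int\hat f(t)\,\zeta_{t/w}^{\otimes m}\,dt .
\]
Chebyshev's inequality gives $\|\eta_{n-1}\|\to1$. Define
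\[
 \Xi=\sum_{i=1}^n\xi_{(i)}\otimes\eta_{n-1}-(n-1)\eta_n ,
\]
where the subscript $(i)$ places a vector in the $i$th factor. This vector
is permutation invariant. By Lemma~\ref{lem:cutoff}(a),
$\eta_m=h_{\psi^m}^{1/2}b_m$ with
$\|b_m\|=O(\sqrt w\,e^{(ms+w)/2})$. Together with $\xi=h_\psi^{1/2}c$,
this gives $\Xi=h_{\psi^n}^{1/2}b$ with $\|b\|\leq e^{ns/2+o(n)}$.
Therefore $\omega_\Xi\leq e^{ns+o(n)}\psi^n$.

\step{Step 3: the first marginal.}
Separating the first factor gives
\[
 \Xi=\xi\otimes\eta_{n-1}+\int\hat f(t)\,\zeta_{t/w}\otimes W_{t/w}\,dt,
 \qquad
 W_t=\sum_{i=2}^n(\xi-\zeta_t)_{(i)}\otimes\zeta_t^{\otimes(n-2)} .
\]
Expanding the square,
\[
 \|W_t\|^2=(n-1)\|\xi-\zeta_t\|^2
 +(n-1)(n-2)|\langle\xi-\zeta_t,\zeta_t\rangle|^2 .
\]
By \eqref{eq:zeta}, $\|W_t\|\leq\sqrt{nV}\,|t|+nVt^2/2$. Since
$\sqrt n/w\to0$, we get
$\eps_n:=\int|\hat f(t)|\,\|W_{t/w}\|\,dt\to0$. It follows that
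$\|\Xi\|\to1$ and
\[
 \|(y\otimes1)\Xi\|\leq(\|\eta_{n-1}\|+C\eps_n)\|y\xi\|\qquad(y\in M).
\]
Thus $\Omega_n=\omega_\Xi/\|\Xi\|^2$ has both properties for large $n$.
The remaining $\Omega_n$ can be taken equal to $\varphi^n$.
\end{proof}

\begin{theorem}[Exact conversion]\label{thm:convert}
Let $(\varphi,\psi)$ be comparable, let $(\alpha,\beta)$ be any pair, and
let $r>0$ satisfy $rS(\varphi\rs\psi)<S(\alpha\rs\beta)$. For all large
$n$, with $m=\lfloor rn\rfloor$, there is a permutation-invariant normal
state $\omega$ whose $m$ marginals all equal $\varphi$, such that
\[
 (\alpha^n,\beta^n)\succ(\omega,\psi^m).
\]
\end{theorem}
\begin{proof}
Keep the notation $s,C$. Choose $\kappa\in(0,1)$ and $R$ with
\[
 r\bigl(s+\kappa\log(2C/\kappa)\bigr)<R<S(\alpha\rs\beta).
\]
Apply Lemma~\ref{lem:stein} to $(\alpha,\beta)$. Put
$a=\alpha^n(Q_n)$, $k=\beta^n(Q_n)$ and $\gamma=(a-k)/(1-k)$. Then
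$\gamma\leq1$ and $\gamma\to1$.

Let $m_2=\lceil\kappa m\rceil$ and $m_1=m-m_2$. With $\varphi_{m_1}$ as
in Proposition~\ref{prop:jack}, define $\theta$ by
\begin{equation}\label{eq:repair}
 \varphi=(1-\gamma)\psi+\gamma\frac{m_1}m\varphi_{m_1}
 +\gamma\frac{m_2}m\theta .
\end{equation}
The first two terms on the right sum to at most
$(1-\kappa+o(1))\varphi$. For large $n$, therefore, $\theta$ is a state
and $\theta\leq(2C/\kappa)\psi$. Let $\Omega$ be the average of
$\Omega_{m_1}\otimes\theta^{m_2}$ over all permutations. By the choice of
$R$, we have $\Omega\leq e^{nR}\psi^m$ for large $n$. So
$\Omega'=(\psi^m-k\Omega)/(1-k)$ is a state. The normal UCP map
\[
 \Phi(x)=\Omega(x)Q_n+\Omega'(x)(1-Q_n)
\]
satisfies $\beta^n\circ\Phi=\psi^m$ and
$\alpha^n\circ\Phi=\gamma\Omega+(1-\gamma)\psi^m$. By \eqref{eq:repair},
every marginal of the last state is $\varphi$.
\end{proof}

\section{Proof of the characterization}\label{sec:proof}

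\step{Step 1: equal states.}
The map $x\mapsto\chi(x)1$ shows that every pair $\succ(\chi,\chi)$. All
values $D(\chi\rs\chi)$ therefore equal the minimum $a$ of $D$. If $D$ has
a finite value, then $a<\infty$, and (W) with $\omega=\chi^2$ gives
$2a\leq a$. Hence $a=0$.

\step{Step 2: parts \textup{(i)} and \textup{(ii)}.}
Let $(\varphi,\psi)$ be comparable with $\varphi\neq\psi$, and let
$\alpha\ne\beta$. For $0<r<S(\alpha\rs\beta)/S(\varphi\rs\psi)$ and large
$n$, Theorem~\ref{thm:convert}, (A1) and (W) give
\[
 nD(\alpha\rs\beta)\geq D(\alpha^n\rs\beta^n)\geq D(\omega\rs\psi^m)
 \geq\lfloor rn\rfloor D(\varphi\rs\psi).
\]
Letting $n\to\infty$ and then increasing $r$, we obtain
\begin{equation}\label{eq:ratio}
 D(\alpha\rs\beta)\geq
 \frac{D(\varphi\rs\psi)}{S(\varphi\rs\psi)}\,S(\alpha\rs\beta).
\end{equation}
Taking for $(\alpha,\beta)$ a pair of distinct states where $D$ is finite
shows that the quotient is finite. If $(\alpha,\beta)$ is comparable, the
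two pairs can be exchanged. So the quotient has one value $\lambda$ on all
comparable pairs of distinct states. This proves (i), and \eqref{eq:ratio}
is (ii).

\step{Step 3: part \textup{(iii)}.}
The function $\lambda S(\,\cdot\rs\psi)$ is lower semicontinuous and lies
below $D(\,\cdot\rs\psi)$. If $F$ is another such function and
$\supp(\varphi)\leq\supp(\psi)$, then Lemma~\ref{lem:approx} and (i) give
\begin{equation}\label{eq:envelope}
 F(\varphi)\leq\liminf_kD(\varphi_k\rs\psi)\leq\lambda S(\varphi\rs\psi).
\end{equation}
For all other $\varphi$, the right side is infinite when $\lambda>0$.

\step{Step 4: part \textup{(iv)}.}
By (iii) it suffices to exclude $\lambda=0$. Suppose $\lambda=0$ and
$0<D(\alpha\rs\beta)<\infty$. By \eqref{eq:envelope}, applied to
$D(\,\cdot\rs\beta)$ itself, $\supp(\alpha)\not\leq\supp(\beta)$. The
projection $Q=1-\supp(\beta)^{\otimes n}$ has $\beta^n(Q)=0$ and
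$a_n:=\alpha^n(Q)\to1$. For any $m$, the map
$x\mapsto\alpha^m(x)Q+\beta^m(x)(1-Q)$, together with (W), gives
\[
 nD(\alpha\rs\beta)\geq mD\bigl(a_n\alpha+(1-a_n)\beta\rs\beta\bigr).
\]
Since $m$ is arbitrary, the divergence on the right vanishes for every
$n$. Semicontinuity then gives $D(\alpha\rs\beta)=0$, a contradiction.
\qed

\section{The least and the greatest solution}\label{sec:extreme}

Let $D$ satisfy (A1)--(A3), with $b:=D(\delta\rs u)<\infty$. Its
\emph{parameters} are the constant $\lambda$ of Theorem~\ref{thm:main} and
$\mu=b/\log2-\lambda$. Part (ii) of that theorem gives $\mu\geq0$.

Put $D_0(\varphi\rs\psi)=-\log\psi(\supp(\varphi))$. For a dominated pair,
let $(\pi,v)$ be the GNS representation of $\psi$. There is a unique
positive $a\in\pi(M)'$ with $\varphi=\langle v,a\pi(\cdot)v\rangle$. Define
\[
 \psi_\varphi=\langle v,\supp(a)\pi(\cdot)v\rangle .
\]
This is the absolutely continuous part of $\psi$ with respect to
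$\varphi$, in the sense of Ando \cite{Ando}. For matrices,
$S(\varphi\rs\psi_\varphi)$ is an endpoint of the family of geometric
relative entropies of Mosonyi--Bunth--Vrana \cite{MBV}.

\begin{theorem}[Extreme solutions]\label{thm:extreme}
Let $\lambda,\mu\in[0,\infty)$. Among the divergences satisfying
\textup{(A1)--(A3)} with parameters $\lambda,\mu$, there is a least one and
a greatest one. They are $\underline D=\lambda S+\mu D_0$ and
\[
 \overline D(\varphi\rs\psi)=
 \begin{cases}
 \lambda S(\varphi\rs\psi_\varphi)-\mu\log\psi_\varphi(1)
   &\text{if $(\varphi,\psi)$ is dominated},\\
 +\infty&\text{otherwise}.
 \end{cases}
\]
\end{theorem}
\begin{proof}
\step{Step 1: $\underline D$ is a solution.}
For a normal UCP map $\Phi$, the positive contraction
$\Phi(\supp(\varphi\circ\Phi))$ has expectation $1$ in $\varphi$. It
therefore majorizes $\supp(\varphi)$, and $D_0$ is monotone. Additivity is
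clear, and superadditivity follows from
$\supp(\omega)\leq\supp(\omega_1)\otimes\supp(\omega_2)$. The parameters
are read off from comparable pairs and from $(\delta,u)$.

\step{Step 2: $\overline D$ is a solution.}
Put $F(\varphi,\chi)=\lambda S(\varphi\rs\chi)-\mu\log\chi(1)$, which is
decreasing in $\chi$. We claim that
\begin{equation}\label{eq:inf}
 \overline D(\varphi\rs\psi)
 =\inf\{F(\varphi,\chi):\chi\leq\psi,\
 C^{-1}\varphi\leq\chi\leq C\varphi\text{ for some }C\}.
\end{equation}
The set is empty unless the pair is dominated. In the dominated case, an
admissible $\chi$ corresponds to $x\in\pi(M)'$ with $0\leq x\leq1$ and
$x\leq Ca$. Thus $x\leq\supp(a)$, that is, $\chi\leq\psi_\varphi$.
Conversely, the functionals $\chi_n$ corresponding to $\min(1,na)$ are
admissible. They converge to $\psi_\varphi$ in norm, and
$\varphi\leq\|a\|\chi_n$. Formula \eqref{eq:frenkel} and dominated
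convergence give $F(\varphi,\chi_n)\to F(\varphi,\psi_\varphi)$. This
proves the claim.

Formula \eqref{eq:inf} gives (A1) and the inequality $\leq$ in (A2). For
(A3), let $\omega$ be dominated by $\psi_1\otimes\psi_2$. Let $w,a_1,a_2$
be the commutant elements of $\omega$ and of its marginals, in the GNS
spaces $K_1\otimes K_2$, $K_1$ and $K_2$. For $\zeta\in K_1$,
\[
 \langle\zeta\otimes v_2,w(\zeta\otimes v_2)\rangle
 =\langle\zeta,a_1\zeta\rangle .
\]
Indeed, this holds on $\pi_1(M_1)v_1$ by the definition of the marginal.
Since $w$ commutes with $1\otimes\pi_2(M_2)$, it vanishes on
$\ker a_1\otimes K_2$. By symmetry,
$\supp(w)\leq\supp(a_1)\otimes\supp(a_2)$. Therefore
\[
 (\psi_1\otimes\psi_2)_\omega
 \leq(\psi_1)_{\omega_1}\otimes(\psi_2)_{\omega_2},
\]
and superadditivity of $S$ gives (A3). This also completes (A2). The
parameters are again $\lambda,\mu$.

\step{Step 3: $D\leq\overline D$.}
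The function $g(t)=D(\delta\rs(t,1-t))$ is nonincreasing on $(0,1]$ and
satisfies $g(t^n)=ng(t)$ \cite[proof of Lemma~2.2]{Longo}. Hence
$g(t)=-(\lambda+\mu)\log t$. Let $\chi$ be admissible in \eqref{eq:inf},
and put $t=\chi(1)$. Then
\begin{equation}\label{eq:split}
 \bigl(\varphi\otimes\delta,\ (\chi/t)\otimes(t,1-t)\bigr)
 \succ(\varphi,\psi).
\end{equation}
To see this, keep the system on the first outcome of the bit, and prepare
$(\psi-\chi)/(1-t)$ on the second if $t<1$. By Theorem~\ref{thm:main}(i),
\[
 D(\varphi\rs\psi)\leq\lambda S(\varphi\rs\chi/t)-(\lambda+\mu)\log t
 =F(\varphi,\chi).
\]

\step{Step 4: $D\geq\underline D$ on finite sets.}
For a dominated pair on a finite set, take $\chi=\psi(\supp(\varphi)\,\cdot)$.
Then \eqref{eq:split} is an equivalence: the reverse map records in the
bit whether the point lies in $\supp(\varphi)$, and resamples it from
$\chi/t$ if it does not. Hence $D=\underline D$ on such pairs. For any
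pair on a finite set,
$(\varphi,\psi)\succ(\varphi,(1-\eps)\psi+\eps\varphi)$. Letting
$\eps\downarrow0$ and using semicontinuity of $S$ and $D_0$ gives
$D\geq\underline D$.

\step{Step 5: $D\geq\underline D$ in general.}
We may assume $\varphi\ne\psi$. Fix $0<R<S(\varphi\rs\psi)$ and
$0<\kappa<1$. Let $Q=Q_n$ be as in Lemma~\ref{lem:stein}, and put
$q=\supp(\varphi)^{\otimes n}$ and $B=(1-q)Q(1-q)$. Then
\[
 Q\leq2q+2B,\qquad B\leq2Q+2q .
\]
Apply the operator monotone function $x/(x+\kappa)$ to the first
inequality. This gives
\[
 \frac Q{1+\kappa}\leq Q':=q+2B(2B+\kappa)^{-1}\leq1 .
\]
Here $\varphi^n(Q')=1$, and the second inequality gives
\[
 \psi^n(Q')\leq\frac9\kappa\,e^{-n\min(R,D_0(\varphi\rs\psi))} .
\]
The three positive operators $Q/(1+\kappa)$, $Q'-Q/(1+\kappa)$ and $1-Q'$
have sum $1$. Evaluating $\varphi^n$ and $\psi^n$ on them gives a pair on
three points. By (A1), (A2) and Step~4,
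\[
 nD(\varphi\rs\psi)\geq
 \lambda\Bigl(\frac{\varphi^n(Q)}{1+\kappa}\,nR-\log2\Bigr)
 +\mu\Bigl(n\min(R,D_0(\varphi\rs\psi))-\log\frac9\kappa\Bigr).
\]
Divide by $n$ and let $n\to\infty$. Then let $\kappa\downarrow0$ and
$R\uparrow S(\varphi\rs\psi)$. Since $D_0\leq S$, by monotonicity of $S$,
the result follows.
\end{proof}

\begin{remark}
On a commutative algebra $\psi_\varphi=\psi(\supp(\varphi)\,\cdot)$, so
$D=\lambda S+\mu D_0$ on all dominated pairs. If $\lambda>0$, this formula
determines $D$ completely on finite sets. For matrices it can fail. Take
$\lambda=1$ and $\mu=0$, let $\varphi$ be given by a unit vector $z$, and
let $\psi$ have an invertible density $\rho$. Then
\[
 \underline D(\varphi\rs\psi)=-\langle z,(\log\rho)z\rangle,\qquad
 \overline D(\varphi\rs\psi)=\log\langle z,\rho^{-1}z\rangle .
\]
These differ unless $z$ is an eigenvector of $\rho$. Convex combinations
of the two solutions realize every intermediate value.
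\end{remark}

\section{Conditional expectations: all solutions}\label{sec:chain}

\subsection{Singular traces}
Consider the cone of bounded nonincreasing functions
$h:(0,\infty)\to[0,\infty)$, modulo null sets. These are the singular value
functions of bounded operators in a II$_\infty$ factor. By a
\emph{singular trace} we mean an additive, order-preserving map $\tau$ from
this cone to $[0,\infty]$ such that
\[
 \tau\bigl(h(\cdot/c)\bigr)=c\,\tau(h)\quad(c>0),\qquad \tau(e^{-t})=0 .
\]
By convention, $\tau(h)=\infty$ if $h$ is not integrable. Such a map is
positively homogeneous. It vanishes on the \emph{negligible} functions,
those bounded by $Ce^{-ct}$ for some $C,c>0$. Consequently
\begin{equation}\label{eq:compare}
 h_1(t)\leq Ah_2(Bt)+Ce^{-ct}\ \text{ for all }t>0
 \quad\Longrightarrow\quad\tau(h_1)\leq(A/B)\,\tau(h_2).
\end{equation}

The least singular trace vanishes on all integrable functions. The
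greatest is infinite on all non-negligible functions. An example of
Dixmier type, for a free ultrafilter $\mathcal U$, is
\begin{equation}\label{eq:dixmier}
 \tau(h)=\lim_{n\to\mathcal U}\int_n^{2n}\int_{e^x}^\infty h(t)\,dt\,dx .
\end{equation}
For integrable $h$ the inner integral tends to zero, so a translation of
$x$ does not change the limit; this gives the dilation rule. If
$h(t)=1/(t\log^2t)$ for large $t$, then $\tau(h)=\log2$.

\begin{theorem}[Classification]\label{thm:chain}
A divergence $D$ satisfies \textup{(A1)}, \textup{(CE)} and
$0<D(\delta\rs u)<\infty$ if and only if
\begin{equation}\label{eq:class}
 D(\varphi\rs\psi)=\lambda S(\varphi\rs\psi)+\tau(H_{\varphi,\psi})
\end{equation}
for all pairs, where $0<\lambda<\infty$ and $\tau$ is a singular trace.
Both $\lambda$ and $\tau$ are determined by $D$.
\end{theorem}

\begin{corollary}\label{cor:chain}
Such a divergence equals $\lambda S$ whenever $H_{\varphi,\psi}$ is
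negligible. In particular it equals $\lambda S$ on all dominated pairs and
on all finite-dimensional algebras. It equals $\lambda S$ everywhere if and
only if it is finite on every commutative pair of finite relative entropy.
\end{corollary}

The greatest singular trace shows that the first assertion covers as many
pairs of finite entropy as possible. Example \eqref{eq:dixmier} shows that
$D$ and $\lambda S$ can be different and both finite.

\subsection{Two lemmas}
Fix a singular trace $\tau$ and write
$r(\varphi\rs\psi)=\tau(H_{\varphi,\psi})$. This function satisfies (A1).
The contraction used in part (a) below is of the kind introduced by
Datta--Renner \cite{DR}. We also use the pinching inequality
$x\leq d\sum_i q_ixq_i$, valid for $x\geq0$ and $d$ orthogonal projections
$q_i$ whose sum majorizes the support of $x$.

\begin{lemma}\label{lem:tails}
\begin{enumerate}[label=\textup{(\alph*)}]
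\item Let $E:M\to N$ be a normal conditional expectation, let
$\psi\circ E=\psi$, and put $\chi=\omega\circ E$. For $v,s\geq0$,
\begin{equation}\label{eq:tail}
 H_{\omega,\chi}(v+2s)^{1/2}\leq H_{\omega,\psi}(v)^{1/2}+2e^{-s/2}.
\end{equation}
Moreover $r(\omega\rs\chi)\leq r(\omega\rs\psi)$.
\item Let $\Omega$ be a normal state on $M\otimes B(\ell^2)$, and put
$p_j=\Omega(1\otimes e_{jj})$. Suppose $\sum_jp_j^{2/3}<\infty$, and regard
$p$ as a diagonal state. Then
$r(\Omega\rs\theta\otimes p)=r(\Omega|_M\rs\theta)$ for every normal state
$\theta$ of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\omega_0=\omega|_N$ and $\theta=\omega_0+e^{-s}\psi|_N$. There is
a contraction $a\in N$ with $h_{\omega_0}^{1/2}=ah_\theta^{1/2}$. Then
$\theta(a^*xa)=\omega_0(x)$ for $x\in N$. For $Q\in M_+$ it follows that
\[
 \psi(a^*Qa)=\psi(a^*E(Q)a)\leq e^s\chi(Q).
\]
By Powers--St\o rmer,
\[
 \omega\bigl((1-a)^*(1-a)\bigr)
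 =\|a(h_\theta^{1/2}-h_{\omega_0}^{1/2})\|^2\leq e^{-s}.
\]
Take $Q$ optimal at $v+2s$ for $(\omega,\chi)$. Then
$\psi(a^*Qa)\leq e^{-v-s}$, so
$\omega(a^*Qa)\leq H_{\omega,\psi}(v)+e^{-s}$. Since
$\omega(Q)^{1/2}\leq\omega(a^*Qa)^{1/2}+e^{-s/2}$, we get
\eqref{eq:tail}. With $s=\eps t$ and $v=(1-2\eps)t$ it yields
\[
 H_{\omega,\chi}(t)\leq(1+\eps)H_{\omega,\psi}((1-2\eps)t)
 +4(1+\eps^{-1})e^{-\eps t}.
\]
Apply \eqref{eq:compare} and let $\eps\downarrow0$.

(b) The inequality $\geq$ is monotonicity. For the other, fix
$0<\eps<1/3$, and let $Q$ be optimal at $t$ for $(\Omega,\theta\otimes p)$.
Let $I=\{j:p_j\geq e^{-\eps t}\}$ and $\Pi=\sum_{j\in I}1\otimes e_{jj}$.
Then $|I|\leq e^{\eps t}$ and
$\Omega(1-\Pi)\leq e^{-\eps t/3}\sum_jp_j^{2/3}$. Put
\[
 Y=|I|\sum_{j\in I}Q_{jj},\qquad Q'=Y(Y+\eps)^{-1}\in M .
\]
The pinching inequality gives $\Pi Q\Pi\leq Y\otimes1$. Operator
monotonicity then gives $\Pi Q\Pi\leq(1+\eps)Q'\otimes1$. Also
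\[
 \theta(Q')\leq\eps^{-1}e^{2\eps t}(\theta\otimes p)(Q)
 \leq\eps^{-1}e^{-(1-2\eps)t}.
\]
Using $\Omega(Q)\leq(1+\eps)\Omega(\Pi Q\Pi)+(1+\eps^{-1})\Omega(1-\Pi)$,
we obtain
\[
 H_{\Omega,\theta\otimes p}(t)\leq
 (1+\eps)^2H_{\Omega|_M,\theta}((1-3\eps)t)+O(e^{-\eps t/3}).
\]
Apply \eqref{eq:compare} and let $\eps\downarrow0$.
\end{proof}

The next lemma couples the system to a pointer that records $L$ up to a
bounded error. It replaces a pair of finite entropy by a direct sum of
dominated pairs. From now on $c\geq1$ denotes absolute constants.

\begin{lemma}[Recording the modular logarithm]\label{lem:pointer}
Let $\psi$ be faithful and $S(\varphi\rs\psi)<\infty$. There is a normal
state $\hat\varphi$ on $M\otimes B(\ell^2)$ with the following properties.
Write $\hat\varphi(\,\cdot\otimes e_{jj})=p_j\rho_j$, with $\rho_j$ a state
whenever $p_j>0$, and put $\tilde\varphi=\hat\varphi|_M$.
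\begin{enumerate}[label=\textup{(\roman*)}]
\item There are normal UCP maps $\Gamma:M\to M\otimes B(\ell^2)$ and
$\Lambda:M\to M$ with
\[
 \hat\varphi\circ\Gamma=\varphi,\qquad(\psi\otimes p)\circ\Gamma=\psi,
 \qquad\varphi\circ\Lambda=\tilde\varphi,\qquad\psi\circ\Lambda=\psi .
\]
Every normal $\psi$-preserving conditional expectation $E$ satisfies
$\Gamma E=(E\otimes\id)\Gamma$ and $\Lambda E=E\Lambda$.
\item $W:=\sum_jp_j^{2/3}\leq c(1+S(\varphi\rs\psi))$.
\item There are integers $k_j$ such that, with $\ell_j=k_j+\log(c/p_j)$,
\[
 \rho_j\leq e^{\ell_j}\psi,\qquad
 H_{\rho_j,\psi}(t)\geq1-e^{(t-k_j)/2}\quad(t\in\R).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a real $G\in C_c^\infty(-1,1)$ with $\int G^2=1$. Let $\hat\varphi$ be
the state of $M\otimes B(L^2(\R))$ given by the unit vector
$x\mapsto G(L-x)\xi$ in $L^2(\R;L^2(M))$. The Fourier transform of this
vector is $t\mapsto g(t)\Delta^{it}\xi$, for a scalar function $g$ with
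$\int|g|^2=1$. In this Fourier picture, let $\Gamma(y)$ be multiplication
by $t\mapsto\sigma_t(y)$. Put $\Lambda(y)=\int|g(t)|^2\sigma_{-t}(y)\,dt$.
Then (i) follows from \eqref{eq:modular}, from $\psi\circ\sigma_t=\psi$,
and from the fact that $E$ commutes with $\sigma$ \cite{Takesaki}.

Identify $L^2(\R)$ with $\ell^2$ through the basis
$1_{[k+1,k+2)}(x)e^{2\pi imx}$, indexed by $j=(k,m)\in\mathbb Z^2$. Put
$k_j=k$. The $j$th component of the vector is $f_j(L)\xi$, where
\[
 f_j(y)=\int_{k+1}^{k+2}G(y-x)e^{-2\pi imx}\,dx .
\]
This smooth function is supported in $[k,k+3]$, and $|f_j'|\leq c$.
Integration by parts gives $|f_j|\leq c/(1+|m|)$. Now (iii) follows from
Lemma~\ref{lem:cutoff}. Finally, $p_j\leq c(1+|m|)^{-2}\nu_k$ with
$\nu_k=\nu([k,k+3])$. By H\"older's inequality,
\[
 W\leq c\sum_k\nu_k^{2/3}
 \leq c\Bigl(\sum_k(1+|k|)\nu_k\Bigr)^{2/3}
 \Bigl(\sum_k(1+|k|)^{-2}\Bigr)^{1/3}.
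\]
Since $\int|x|\,d\nu\leq S(\varphi\rs\psi)+2$, this proves (ii).
\end{proof}

Indices with $p_j=0$ are omitted from the direct sums below.

\subsection{Every singular trace gives a solution}\label{sec:suff}
The divergence \eqref{eq:class} satisfies (A1) and has the value
$\lambda\log2$ at $(\delta,u)$. We prove (CE). Let $E:M\to N$ preserve
$\psi$, and put $\chi=\omega\circ E$. If $S(\omega\rs\psi)=\infty$, both
sides of (CE) are infinite. Otherwise we must show
\begin{equation}\label{eq:rchain}
 r(\omega\rs\psi)=r(\omega|_N\rs\psi|_N)+r(\omega\rs\chi).
\end{equation}

\step{Step 1: make $\psi$ faithful.}
Put $q=\supp(\psi|_N)$ and $q_0=\supp(\psi)\leq q$. Faithfulness of $\psi$
on $qNq$ gives $E(q_0)=q$. For a unitary $y\in qNq$ we then have
$\psi(y^*(q-q_0)y)=0$, so $y^*(q-q_0)y\leq q-q_0$. Thus $q_0$ commutes
with $qNq$. The map $x\mapsto E(x)q_0$ is a conditional expectation of
$q_0Mq_0$ onto $(qNq)q_0\cong qNq$. The states $\omega,\chi,\psi$ are all
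supported in $q_0$. Passing to these corners replaces the three pairs in
\eqref{eq:rchain} by equivalent ones, so we may assume $\psi$ faithful.

\step{Step 2: pass to direct sums.}
Apply Lemma~\ref{lem:pointer} to $(\omega,\psi)$. We have
\[
 (\hat\omega,\psi\otimes p)\succ(\omega,\psi)\succ(\tilde\omega,\psi),
 \qquad
 (\hat\omega,\psi\otimes p)\succ
 \Bigl(\bigoplus p_j\rho_j,\bigoplus p_j\psi\Bigr)\succ(\tilde\omega,\psi).
\]
By Lemma~\ref{lem:tails}(b), $r$ has the same value at the two ends, hence
at all four pairs. The same argument applies to the restrictions to $N$.
Next put $\hat\chi=\hat\omega\circ(E\otimes\id)$ and
$\tilde\chi=\tilde\omega\circ E$. The intertwining relations give
\[
 (\hat\omega,\hat\chi)\succ(\omega,\chi)\succ(\tilde\omega,\tilde\chi),
 \qquad
 (\hat\omega,\hat\chi)\succ
 \Bigl(\bigoplus p_j\rho_j,\bigoplus p_j\,\rho_j\circ E\Bigr)
 \succ(\tilde\omega,\tilde\chi).
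\]
Both parts of Lemma~\ref{lem:tails} give
$r(\hat\omega\rs\hat\chi)\leq r(\hat\omega\rs\tilde\chi\otimes p)
=r(\tilde\omega\rs\tilde\chi)$. Again all four values agree. Thus
\eqref{eq:rchain} becomes
\begin{equation}\label{eq:blocks}
 \tau\Bigl(\sum p_jh_j\Bigr)
 =\tau\Bigl(\sum p_jh_j'\Bigr)+\tau\Bigl(\sum p_jh_j''\Bigr),
\end{equation}
where $h_j=H_{\rho_j,\psi}$, $h_j'=H_{\rho_j|_N,\psi|_N}$ and
$h_j''=H_{\rho_j,\rho_j\circ E}$.

\step{Step 3: discard negligible parts.}
The functions $h_j$ and $h_j'$ vanish beyond $\ell_j$. By \eqref{eq:tail}
with $v=\ell_j$, we have $h_j''(t)\leq4e^{-t/4}$ for $t\geq2\ell_j$. We may
therefore replace $h_j''$ by its truncation to $(0,2\ell_j)$. After this
replacement, the chain rule for $S$ and \eqref{eq:frenkel} give
\begin{equation}\label{eq:means}
 \Bigl|\int h_j-\int h_j'-\int h_j''\Bigr|\leq18 .
\end{equation}
Call $j$ \emph{good} if $\ell_j\geq200$ and $k_j\geq\ell_j/2$. If $j$ is
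not good and $400\leq t<2\ell_j$, then $p_j<ce^{-t/4}$. The total weight of
such indices is $O(e^{-t/12})$, since $W<\infty$. So only good indices
contribute to \eqref{eq:blocks}, and we keep only these.

Let $a_j,a_j',a_j''$ be the mean values of $h_j,h_j',h_j''$ on
$(0,2\ell_j)$. Lemma~\ref{lem:pointer}(iii) gives $\int h_j\geq k_j-2$.
With \eqref{eq:means}, this yields
\begin{equation}\label{eq:a}
 a_j\geq\tfrac15,\qquad a_j'+a_j''\geq\tfrac15,\qquad
 |a_j-a_j'-a_j''|\leq9/\ell_j .
\end{equation}

\step{Step 4: only the mean values matter.}
For a bounded nonnegative sequence $x=(x_j)$ put
\[
 \Theta(x)=\tau\Bigl(\sum p_jx_j1_{(0,2\ell_j)}\Bigr).
\]
This functional is additive, homogeneous and order preserving. Fix $n$, and
consider step functions $\sum_{i=1}^nd_{ji}1_{(0,2\ell_ji/n)}$ with
$d_{ji}\in[0,1]$. By additivity and the dilation rule,
\[
 \tau\Bigl(\sum_jp_j\sum_id_{ji}1_{(0,2\ell_ji/n)}\Bigr)
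 =\Theta\Bigl(\Bigl(\sum_i\frac in\,d_{ji}\Bigr)_j\Bigr).
\]
The sequence on the right consists of the means of the step functions. The
lower and upper Riemann approximations of $h_j$ have this form, and their
means are within $1/n$ of $a_j$. Therefore
\begin{equation}\label{eq:sandwich}
 \Theta\bigl((a-1/n)_+\bigr)\leq\tau\Bigl(\sum p_jh_j\Bigr)
 \leq\Theta(a+1/n),
\end{equation}
and likewise for $h'$ and $h''$.

If $\Theta(1)=\infty$, then \eqref{eq:a} and \eqref{eq:sandwich} with
$n=20$ make both sides of \eqref{eq:blocks} infinite. If
$\Theta(1)<\infty$, letting $n\to\infty$ identifies the three terms of
\eqref{eq:blocks} with $\Theta(a)$, $\Theta(a')$ and $\Theta(a'')$. For
each $n$, the indices with $\ell_j\leq n$ contribute nothing to $\Theta$.
Hence $\Theta(1/\ell)\leq\Theta(1)/n$ for all $n$, and $\Theta(1/\ell)=0$.
Now \eqref{eq:a} gives $\Theta(a)=\Theta(a')+\Theta(a'')$, which proves
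\eqref{eq:blocks}.

\subsection{Every solution comes from a singular trace}
Let $D$ satisfy (A1) and (CE), with
$\lambda:=D(\delta\rs u)/\log2\in(0,\infty)$.

\step{Step 1: an additive functional of random variables.}
Let $X\geq0$ be a finite random variable on a probability space with
measure $P$. Adjoin a bit, and put
\[
 T(X)=D\bigl((P,0)\rs(e^{-X}P,(1-e^{-X})P)\bigr).
\]
Conditioning on $X$ shows that $T(X)$ depends only on the law of $X$. More
generally, $D(P\rs P')=T(X)$ whenever $P'=e^{-X}P$ on a set carrying $P$.
Indeed, keeping this set and resampling its complement gives an equivalence
of the two pairs.

Now adjoin two bits. In the first state both equal $0$. In the second they
are conditionally independent, and equal $0$ with probabilities $e^{-X}$
and $e^{-Y}$. The chain rule for averaging out the second bit gives
\[
 T(X+Y)=T(X)+T(Y).
\]
So $T$ is order preserving and positively homogeneous, and $T(1)=\lambda$.
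On $[0,1]$, the value $T(1_A)$ is an additive function of the measure of
$A$. It follows that $T=\lambda\E$ on bounded variables and
$T\geq\lambda\E$ in general.

If $\rho_j\leq e^{\ell_j}\theta_j$ are states and $p$ is a probability
vector, then
\begin{equation}\label{eq:order}
 D\Bigl(\bigoplus p_j\rho_j\,\Big\|\,\bigoplus p_j\theta_j\Bigr)\leq T(\ell),
\end{equation}
where $\ell$ is distributed according to $p$. For this, prepare $\rho_j$ at
$(j,0)$ and the normalization of $\theta_j-e^{-\ell_j}\rho_j$ at $(j,1)$.

\step{Step 2: construct $\tau$.}
Let $P\ll P'$ and $Y=\log(dP/dP')$, regarded as a random variable under
$P$. Adjoin a bit which is $0$ in the first state, and is $0$ with
conditional probability $e^{-Y_-}$ in the second. The chain rule gives
\begin{equation}\label{eq:classical}
 T(Y_+)=D(P\rs P')+T(Y_-).
\end{equation}
Let $Z$ be standard exponential under $P$, and take $P'=\frac12e^{Z/2}P$.
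Then $Y_+$ is bounded, so $T(Y_-)<\infty$, and hence $T(Z)<\infty$.

For an integrable $X$ with tail function $h(t)=P(X>t)$, put
$\tau(h)=T(X)-\lambda\E X$. Adding variables with disjoint supports adds
their tails. So $\tau$ is additive, and extends uniquely to all integrable
functions of the cone. It preserves order, because variables with ordered
tails can be coupled so as to be ordered. Homogeneity of $T$ gives the
dilation rule. The tails of $Z$ and of $Z1_{\{Z>\log2\}}$ differ only on a
bounded interval, and the second is half the tail of $Z+\log2$. Thus the
finite number $\tau(e^{-t})$ equals half of itself, and is zero. So $\tau$
is a singular trace. In particular, $T=\lambda\E$ on variables with
negligible tails.

The pair defining $T(X)$ has relative entropy $\E X$, and its function
$H(t)=\E(1-e^{t-X})_+$ satisfies
\[
 H(t)\leq h(t),\qquad h((1+\eps)t)\leq H(t)+e^{-\eps t}.
\]
By \eqref{eq:compare}, $\tau(H)=\tau(h)$. Consequently the divergence $D'$
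defined by the right side of \eqref{eq:class} has the same functional $T$
as $D$. This computation also shows that $D$ determines $\lambda$ and
$\tau$. It remains to prove $D=D'$.

\step{Step 3: an upper bound in terms of $T$.}
Let $s=S(\varphi\rs\psi)<\infty$, assume $\psi$ faithful, and apply
Lemma~\ref{lem:pointer}. Under the distribution $p$, consider the variables
$K=(k_j)_+$ and $I=\log(1/p_j)$. Since $\E e^{I/3}=W$, the tail of $I$ is
negligible, and $T(I)=\lambda\E I\leq3\lambda\log W$.

Let $\mathcal P$ be the expectation onto the diagonal blocks. By (A1), (CE)
and \eqref{eq:order},
\[
 D(\varphi\rs\psi)\leq D(\hat\varphi\rs\psi\otimes p)
 \leq T(K)+\lambda\log c+T(I)+D(\hat\varphi\rs\hat\varphi\circ\mathcal P).
\]
To estimate the last term, group the indices into the sets
$J_i=\{j:2^{-i-1}<p_j\leq2^{-i}\}$, $i\geq0$, with one further group for
$p_j=0$. Let $\Pi_i$ be the projection of $J_i$. Then $|J_i|<2^{i+1}$ and
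$\pi_i:=\hat\varphi(\Pi_i)\leq2^{-i/3}W$. Let $\mathcal P_1$ be the
expectation onto these larger blocks. The chain rule gives
\[
 D(\hat\varphi\rs\hat\varphi\circ\mathcal P)
 =D(\hat\varphi\circ\mathcal P_1\rs\hat\varphi\circ\mathcal P)
 +D(\hat\varphi\rs\hat\varphi\circ\mathcal P_1).
\]
By the pinching inequality in each $J_i$ and \eqref{eq:order}, the first
term is at most $\lambda\log2+T(I)$. For the second, put
$A=\sum_i\pi_i^{1/2}\leq cW^{1/2}$ and
\[
 \theta=A^{-1}\sum_{\pi_i>0}\pi_i^{-1/2}\hat\varphi(\Pi_i\,\cdot\,\Pi_i).
\]
This state is $\mathcal P_1$-invariant, and Cauchy--Schwarz gives
$\hat\varphi\leq A^2\theta$. By (CE) and \eqref{eq:order}, the second term
is at most $D(\hat\varphi\rs\theta)\leq2\lambda\log A$. Altogether,
\begin{equation}\label{eq:upper}
 D(\varphi\rs\psi)\leq T(K)+c\lambda\log(2+s).
\end{equation}

\step{Step 4: a lower bound in terms of $T$.}
Apply (CE) to the expectation $\id\otimes p$ of $M\otimes\ell^\infty$ onto
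$M$. Since $\rho_j\leq\tilde\varphi/p_j$, inequality \eqref{eq:order} gives
\begin{equation}\label{eq:holevo}
 D\Bigl(\bigoplus p_j\rho_j\,\Big\|\,\bigoplus p_j\psi\Bigr)
 \leq D(\tilde\varphi\rs\psi)+T(I)\leq D(\varphi\rs\psi)+T(I).
\end{equation}
Fix $0<\eps<1$. Take $Q_j$ optimal at $k_j+2\log\eps$ for $(\rho_j,\psi)$.
By Lemma~\ref{lem:pointer}(iii), $\rho_j(Q_j)\geq1-\eps$ and
$\psi(Q_j)\leq\eps^{-2}e^{-k_j}$. Measuring $j$ and then $Q_j$ produces a
classical pair $P\ll P'$. Let $\mathcal A$ be the event that $Q_j$ takes
the value $1$. The logarithmic likelihood ratio $Y$ satisfies
\[
 K1_{\mathcal A}\leq Y_++c_\eps,
\]
with $c_\eps$ depending only on $\eps$. The tail of $K1_{\mathcal A}$ is at
least $1-\eps$ times that of $K$, so
$T(K1_{\mathcal A})\geq(1-\eps)T(K)$. Also $P(Y_->t)\leq e^{-t}$, so
$T(Y_-)\leq\lambda$. By \eqref{eq:classical} and \eqref{eq:holevo}, after
enlarging $c_\eps$,
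\begin{equation}\label{eq:lower}
 (1-\eps)T(K)\leq D(\varphi\rs\psi)+c_\eps\lambda\log(2+s).
\end{equation}

\step{Step 5: remove the errors by tensor powers.}
By Section~\ref{sec:suff}, $D'$ also satisfies (A1) and (CE). So
\eqref{eq:upper} and \eqref{eq:lower} hold for $D'$, with the same $T(K)$.
Both divergences are additive. Applying the estimates to
$(\varphi^n,\psi^n)$ gives
\[
 (1-\eps)\,nD(\varphi\rs\psi)\leq nD'(\varphi\rs\psi)
 +(c+c_\eps)\lambda\log(2+ns),
\]
and the same inequality with $D$ and $D'$ exchanged. Divide by $n$, and let
$n\to\infty$ and then $\eps\downarrow0$. This proves $D=D'$ on pairs of
finite entropy. In particular, $\lambda$ is the constant of
Theorem~\ref{thm:main}. Part (ii) of that theorem gives $D=\infty=D'$ on
the remaining pairs. Theorem~\ref{thm:chain} is proved.
\qed

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
The first assertions follow from \eqref{eq:class}, since a
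finite-dimensional pair is dominated or has infinite entropy. Suppose $D$
is finite on commutative pairs of finite entropy. By Step~2, $\tau$ is
finite on integrable functions. Given an integrable $h$, put
$h_n=\min(h,h(t_n))$, with $t_n$ so large that
$h(t_n)+\int h_n\leq2^{-n}$. Then $\tau(h_n)=\tau(h)$, because the two
functions agree beyond $t_n$. The sum $\sum h_n$ is bounded and integrable,
and $n\tau(h)\leq\tau(\sum_kh_k)<\infty$ for all $n$. Hence $\tau(h)=0$,
and $D=\lambda S$. The converse is clear.
\end{proof}

\section{States of C*-algebras}\label{sec:cstar}

For states of a unital C*-algebra $A$, the entropy $S$ is that of their
normal extensions to $A^{**}$. In this section (A1) refers to all UCP maps
and (W) to minimal tensor products, as in \cite[Section~6]{Longo}.

\begin{theorem}
Let $D$ be defined on all pairs of states of all unital C*-algebras.
Suppose it satisfies \textup{(A1)} and \textup{(W)}, and is finite at some
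pair of distinct states. Then conclusions \textup{(i)--(iii)} of
Theorem~\ref{thm:main} hold.
\end{theorem}
\begin{proof}
The identification $A^*=(A^{**})_*$ preserves norms and order, so
Lemma~\ref{lem:approx} applies to states of $A$. To prove
Theorem~\ref{thm:convert} in this setting, carry out its constructions in
the biduals. Restrict the states $\Omega$ and $\Omega'$ to the minimal
tensor power; this preserves order bounds, symmetry and marginals. Choose
the projections $Q_n$ for a rate slightly larger than $R$. By Kaplansky
density \cite[Lemma~6.2]{Longo}, they can be replaced by positive
contractions in the minimal tensor power of the source algebra, with
$\alpha^n(Q_n)\to1$ and $\beta^n(Q_n)\leq e^{-nR}$ for large $n$. With
these contractions, the formula for $\Phi$ still defines a UCP map.
Steps~1--3 of Section~\ref{sec:proof} now apply unchanged.
\end{proof}

\end{document}
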